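\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Elliptic pencils and unirational Noether--Lefschetz divisors]{K3 surfaces with an elliptic pencil and unirational Noether--Lefschetz divisors}
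\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the divisor of $K3$ surfaces with an elliptic pencil of degree $d$ is unirational in every moduli space $\cF_g$ if and only if $d\le 11$. In particular, each $\cF_g$ contains at least eleven unirational Noether--Lefschetz divisors. We also show that the number of unirational Noether--Lefschetz divisors in $\cF_g$ has order of magnitude $2^{\omega(g-1)}$, where $\omega$ counts distinct prime factors.
\end{abstract}

\maketitle

\section*{Introduction}

The moduli space $\cF_g$ of quasi-polarized complex $K3$ surfaces of genus $g$ is unirational for small $g$ \cite{Mu96,Mu02} and of general type for $g\ge 63$ \cite{GHS07}. Nevertheless, Hoff and Staglian\`o \cite{HS} observed that it contains three unirational Noether--Lefschetz divisors for every $g\ge3$. To describe them, let $\Lambda_g^d$ be the lattice with basis $\{H,E\}$ and intersection matrix
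$$
\begin{pmatrix}2g-2&d\\ d&0\end{pmatrix}.
$$
Let $\cF_g^d$ be the moduli space of $\Lambda_g^d$-polarized $K3$ surfaces. Its image $\cD_g^d\subset\cF_g$ is the \emph{$d$-gonal divisor}. The divisors of \cite{HS} are those with $d=3,4,5$, and their unirationality rests on the equations of $K3$ surfaces in scrolls \cite{JK}. The paper \cite{HS} also treats nine pairs with $g\le5$ and $6\le d\le 9$, and it announces the case $d=6$ as forthcoming work of Hoff and Mezzedimi. Other unirational families of elliptic $K3$ surfaces are constructed in \cite{FHM,HK}. We determine the exact range of $d$.

\begin{theoremA}
The divisor $\cD_g^d$ is unirational for all $g\ge2$ if and only if $d\le 11$. More precisely:
\begin{enumerate}[(i)]
\item If $d\le 11$, then $\cF_g^d$ is unirational for every $g\ge2$, and so is every Noether--Lefschetz divisor of discriminant $d^2$ in $\cF_g$.
\item If $d\ge12$, $g>47$ and $g\equiv47\pmod d$, then $\cD_g^d$ has positive geometric genus. In particular, it is not uniruled.
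\end{enumerate}
\end{theoremA}

Hoff and Staglian\`o expect the number of unirational divisors in $\cF_g$ to be unbounded, and they ask whether it can be infinite for a fixed $g$. Our second result confirms the expectation and answers the question negatively for Noether--Lefschetz divisors. We write $\omega(m)$ for the number of primes dividing $m$.

\begin{theoremB}
Let $n(g)$ be the number of unirational irreducible Noether--Lefschetz divisors in $\cF_g$. There is an absolute constant $c$ such that for all $g\ge 2$
$$
11\cdot\max\{1,\,2^{\omega(g-1)-2}\}\ \le\ n(g)\ \le\ c\cdot2^{\omega(g-1)}.
$$
\end{theoremB}

We do not compute $n(g)$ exactly, nor do we classify the unirational $\cD_g^d$ with $d\ge12$.

Most of the paper concerns Theorem A(i). Section \ref{overview} reduces it to finitely many pairs $(g,d)$ with $g\le12$. Sections \ref{homog} and \ref{projected} handle all but four of them by parametrizing an elliptic curve first and recovering the surface from it. Two more follow from Mukai's correspondence in genus $11$, applied to reducible curves (Section \ref{eleven}). For the last two, the same correspondence yields a unirational divisor inside $\cF_g^d$, which we move by means of anticanonical pencils on Fano threefolds (Section \ref{fano}). Section \ref{count} proves Theorem A(ii) and Theorem B. The former uses the method of Gritsenko, Hulek and Sankaran \cite{GHS07}, and the upper bound in the latter is a short adaptation of work of Ma \cite{Ma}.

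\section{Lattices, Mukai models and the generic fiber}

\subsection{Lattice polarized $K3$ surfaces}\label{lattices}
Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$ with $\rho\le4$. By \cite{Ni} it has a unique primitive embedding in the $K3$ lattice. Its orthogonal complement $T$ contains two orthogonal copies of the hyperbolic plane $U$ and depends only on the lattices $\Lambda\otimes\ZZ_p$. The moduli space of $\Lambda$-polarized $K3$ surfaces is the quotient $\cF^\Lambda=\widetilde O^+(T)\backslash\Omega_T$ of the period domain by the stable orthogonal group. It is irreducible of dimension $20-\rho$, and its very general member has Picard lattice $\Lambda$ \cite{Do}. Thus \emph{locally isomorphic lattices have isomorphic moduli spaces}. For $\rho=2$ we have
\begin{equation}\label{T}
T\cong\Lambda(-1)\oplus U\oplus E_8(-1)^{\oplus2}.
\end{equation}

The irreducible Noether--Lefschetz divisors of $\cF_g$ are the images of the spaces $\cF^\Lambda$ with $\rho=2$. They correspond to isometry classes of pairs $(\Lambda,H)$ with $H$ primitive of square $2g-2$. Completing $H$ to a basis $\{H,x\}$, we see that they are classified by the discriminant $\Delta=-\det\Lambda>0$ and the class $b=\pm H.x\in\ZZ/(2g-2)$, subject to
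\begin{equation}\label{cong}
b^2\equiv\Delta\pmod{4(g-1)}.
\end{equation}
If $\Delta=d^2$, then $\Lambda$ has a primitive isotropic vector, so $\Lambda\cong\Lambda_{g'}^d$ for some $g'\ge2$.

\begin{lemma}\label{reduce}
\begin{enumerate}[(a)]
\item If $g'-1\equiv u^2(g-1)\pmod d$ with $u$ prime to $d$, then $\Lambda_g^d$ and $\Lambda_{g'}^d$ are locally isomorphic.
\item If $e$ divides $d$, then $\cF_g^d$ dominates $\cF_g^e$.
\item If $g-1>d$, then $\cF_g^d\to\cD_g^d$ is birational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $p\nmid d$ both lattices are hyperbolic planes over $\ZZ_p$. For $p\mid d$ use the basis $\{uH+kE,\,u^{-1}E\}$ with a suitable $k\in\ZZ_p$.

(b) The lattice $\Lambda_g^d$ has finite index in $\Lambda_g^e$. By \eqref{T} this gives an inclusion of stable orthogonal groups.

(c) The only possible non-trivial isometry fixing $H$ sends $E$ to $\frac d{g-1}H-E$, which is not integral.
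\end{proof}

We will prove unirationality by placing a very general point of $\cF^\Lambda$ in the closure of the image of a rational variety. This suffices because our parameter spaces belong to a countable list.

\subsection{Mukai models}
A polarized $K3$ surface $(S,H)$ is \emph{Brill--Noether general} if $h^0(M)h^0(M')<h^0(H)$ whenever $H=M+M'$ with $M,M'\ne0$. We write $G(m,n)$ for the Grassmannian of $m$-dimensional subspaces of $\CC^n$ and $\cU$ for its universal subbundle. Put
$$
\Sigma_6=G(2,5),\quad \Sigma_7=OG(5,10),\quad\Sigma_8=G(2,6),\quad\Sigma_9=LG(3,6),
$$
and let $\Sigma_{10}\subset G(2,7)$ be the adjoint variety of $G_2$. All are taken in their minimal embeddings.

\begin{theorem}[Mukai \cite{Mu02}; see also \cite{GLT}]\label{mukai}
Let $(S,H)$ be a Brill--Noether general polarized $K3$ surface of genus $g$ and Picard rank at most $3$.
\begin{enumerate}[(a)]
\item If $6\le g\le10$, then $S$ is a transverse intersection of $\Sigma_g$ with a $\PP^g$, and with a quadric if $g=6$.
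\item If $g=12$, then $S$ is a hyperplane section of a smooth prime Fano threefold in $G(3,7)$, the zero locus of a net of skew forms.
\end{enumerate}
For $g=6$ and $12$, the map to the Grassmannian is given by all sections of a stable rigid bundle with Mukai vector $(2,H,3)$ and $(3,H,4)$, respectively.
\end{theorem}

The bound on the Picard rank only serves to exclude double covers of the quintic del Pezzo surface.

\begin{remark}\label{canonical}
For $g=6$ and $12$ the threefold $X=G(2,5)\cap\PP^6$, respectively $X\subset G(3,7)$, is canonically attached to $(S,H)$. Indeed, a stable rigid bundle is simple and determined by its Mukai vector. For $g=12$ the net is the kernel of $\bigwedge^2H^0(S,\cU^*)\to H^0(S,\bigwedge^2\cU^*)$. This follows from Bott's theorem, applied to the Koszul complex of $X$, and from $H^0(X,\cU)=0$.
\end{remark}

\subsection{The very general $d$-gonal surface}
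In this subsection $g\ge3$, $d\ge6$ and $2d>g+1$. Let $S$ be a $K3$ surface with $\Pic(S)=\Lambda_g^d$ and $H$ nef. We freely use the results of \cite{SD} on linear systems. A \emph{root} is a class of square $-2$.

\begin{lemma}\label{basic}
The class $H$ is very ample, $|E|$ is an elliptic pencil, and
$$
h^0(H-E)=\max\{g+1-d,0\},\qquad h^1(H-E)=\max\{d-g-1,0\}.
$$
The only possible decomposition of $H$ into two non-zero effective classes is $E+(H-E)$, and $(S,H)$ is Brill--Noether general. If $d\neq g$, every effective class is nef.
\end{lemma}

\begin{proof}
We have $(xH+yE)^2=2x((g-1)x+dy)$. So there are no roots unless $d=g$. In that case the roots are $\pm(H-E)$, and the effective cone is spanned by $E$ and the smooth rational curve $H-E$. In both cases $H$ is ample and $E$ is nef. Non-zero isotropic classes $x$ satisfy $|H.x|\ge d$, so $H$ is very ample. The class $H-E$ is primitive and nef for $d<g$, and neither of $\pm(H-E)$ is effective for $d>g$. This gives its cohomology.

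All intersection numbers with $E$ are divisible by $d$. Hence one summand of an effective decomposition of $H$ is of the form $kE$, and $H-kE$ is not effective for $k\ge2$. Finally, $2(g+1-d)<g+1$.
\end{proof}

The next lemma supplies the genericity that our constructions need. Let $E_K$ be the generic fiber of $|E|$, a curve over $K=\CC(\PP^1)$.

\begin{lemma}\label{generic}
Let $V$ be a vector bundle of degree $d$ on $E_K$. Assume that $V$ is globally generated without trivial quotient, or that it is a non-split extension of a line bundle by $\O$. Then $V$ is stable over $K$. Over $\overline K$ it is a direct sum of pairwise non-isomorphic stable bundles of the same slope.
\end{lemma}

\begin{proof}
Under either assumption every non-zero quotient bundle has positive degree. Since $\Pic(S)\to\Pic(E_K)$ is onto, this degree is at least $d$. So $V$ is stable over $K$. The Harder--Narasimhan filtration and the socle of $V_{\overline K}$ descend to $K$, hence $V_{\overline K}$ is polystable. The division algebra $\End(V)$ is commutative by Tsen's theorem, so no summand is repeated.
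\end{proof}

\section{Overview of the constructions}\label{overview}

By Lemma \ref{reduce}(b) it suffices to prove Theorem A(i) for $6\le d\le11$. For each such $d$, the numbers $g-1$ with $g$ in the corresponding row of Table \ref{cases} represent all classes of $\ZZ/d$ up to squares of units. For instance, the classes are $\{0\},\{3\},\{6\},\{1,4,7\},\{2,5,8\}$ for $d=9$, and $0,\pm1,\dots,\pm4,5$ for $d=10$. By Lemma \ref{reduce}(a), Theorem A(i) follows from the five propositions named in the table. All listed pairs satisfy $2d>g+1$.

\begin{table}[h]
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$d$&Prop.~\ref{P1}&Prop.~\ref{P2}&Prop.~\ref{P3}&Prop.~\ref{P4}&Prop.~\ref{P5}\\ \hline\hline
$6$&$3,4,5,6,7,8$&&&&\\ \hline
$7$&$3,4,8$&&&&\\ \hline
$8$&$3,4,5,7,8,9,10$&$6$&&&\\ \hline
$9$&$4,5,9,10$&$7$&&&\\ \hline
$10$&$9,10$&$8$&$5$&$11$&$6$\\ \hline
$11$&$10$&&&$11$&$12$\\ \hline
\end{tabular}
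\medskip
\caption{\label{cases}The genera $g$ for which $\cF_g^d$ is parametrized.}
\end{table}

In Sections \ref{homog} and \ref{projected}, $S$ is a very general member of $\cF_g^d$, the curve $E\subset S$ is a general member of the pencil, and $L=\O_E(H)$.

\section{Elliptic curves on homogeneous varieties}\label{homog}

\subsection{Towers of projective bundles}
We say that a map from an elliptic curve to $X$ \emph{moves unirationally} if, in the stack of all maps from elliptic curves to $X$, it has an irreducible open neighbourhood dominated by a family over a rational variety. The idea of studying elliptic curves on homogeneous spaces through towers of bundles comes from Perrin \cite{Pe} and Pasquier--Perrin \cite{PP}.

\begin{lemma}\label{tower}
Let $Y_r\to\dots\to Y_0=\operatorname{Spec}\CC$ with $r\le8$, where $Y_i$ is open in the bundle of lines of a vector bundle $\mathcal V_i$ on $Y_{i-1}$. Let $Y_r\to X$ be a smooth morphism. Let $f\colon E\to Y_r$ be a map such that the pull-backs of all $T_{Y_i/Y_{i-1}}$ are ample and $H^1(f^*T_{Y_r/X})=0$. Then $E\to X$ moves unirationally.
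\end{lemma}

\begin{proof}
Let $e_i$ be the degree on $E$ of the $i$-th tautological line bundle. Let $\cM_i$ be the stack of maps from elliptic curves to $Y_i$ which have degrees $e_1,\dots,e_i$ and satisfy the first $i$ ampleness conditions. Ample bundles on elliptic curves have no $H^1$, so $\cM_i\to\cM_{i-1}$ is smooth.

Fix a point of $\cM_{i-1}$, and let $V$ be the pull-back of $\mathcal V_i$. The fiber over this point consists of the line subbundles $\ell\subset V$ of degree $e_i$ such that all Harder--Narasimhan slopes of $V/\ell$ exceed $e_i$. If it is non-empty, there are two cases.
\begin{enumerate}[(a)]
\item All slopes of $V$ exceed $e_i$. Then the fiber is open in the projective bundle over $\Pic^{e_i}$ with fibers $\PP\Hom(\ell,V)$.
\item The last Harder--Narasimhan quotient $V'$ of $V$ has slope at most $e_i$. Then $\ell\to V'$ is non-zero, so the slope is $e_i$. The cokernel is a quotient of $V/\ell$ and is zero or semistable of slope $e_i$, so it is zero. Thus $\ell\cong V'$, and the fiber is open in $\PP\Hom(V',V)$.
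\end{enumerate}
The fibers are irreducible, so every $\cM_i$ is irreducible.

Plane cubics through $r+1$ points give a general elliptic curve with general line bundles $\ell_1,\dots,\ell_r$ of degrees $e_1,\dots,e_r$, over a purely transcendental extension of $\CC$. At the $i$-th step we adjoin the coordinates of the generic element of $\Hom(\ell_i,V)$ in case (a), or of $\Hom(V',V)$ in case (b). This produces a family over a rational variety dominating $\cM_r$. The last hypothesis makes composition with $Y_r\to X$ smooth at $f$.
\end{proof}

\subsection{The first column of Table \ref{cases}}
For $g=3,4,5$ the surface $S$ is a complete intersection in $X=\PP^3,Q^3,\PP^5$, respectively. The quadric $Q^3$ is smooth because $H$ is indecomposable, and we identify it with $LG(2,4)$. For $6\le g\le10$ we put $X=\Sigma_g$.

\begin{lemma}\label{moves}
For $(g,d)$ in the first column of Table \ref{cases}, the curve $E\subset X$ moves unirationally.
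\end{lemma}

\begin{proof}
For $g=3,5$ Lemma \ref{tower} applies directly. By Lemma \ref{basic}, the curve $E$ spans $\PP^4$ if $g=4$, and a $\PP^{d-1}$ if $g\ge6$.

\emph{The case $g=7$.} Fix a general $[W]\in X$. The subspaces meeting $W$ in exactly a line form an open set $Y_2\subset X$. Its complement has codimension $3$, so $E\subset Y_2$. The map $Y_2\to Y_1=\PP(W)$ is an affine bundle under $\bigwedge^2(T_{\PP^4}(-1))$. It therefore suffices to show that the image of $E$ spans $\PP^4$. For then $T_{\PP^4}(-1)|_E$ is globally generated without trivial quotient, hence ample.

The map is the projection from the embedded tangent space at $[W]$. So we need that no hyperplane through $E$ is tangent to $X$ at $[W]$. The dual variety $X^\vee\subset\PP^{15}$ is again a spinor tenfold, and each tangent hyperplane touches $X$ along a $\PP^4$. As $S$ is a transverse section, so is $X^\vee\cap\langle S\rangle^\perp$ by biduality, and it is a surface. Since $d\ge6$, we get $\dim X^\vee\cap\langle E\rangle^\perp\le4$. The corresponding points of tangency fill at most $8$ dimensions and so miss $[W]$.

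In the remaining cases $X\subset G(m,n)$ with $m\in\{2,3\}$ and $\det\cU^*=\O_X(1)$. The subspaces in $X$ containing a fixed vector span at most a $\PP^4$, and a line if $g=4$. Hence $\cU^*|_E$ has no trivial quotient, and Lemma \ref{generic} applies to it. We lift $E$ to the flag bundle $Y$ of $\cU$ by choosing a flag $0=\cU_0\subset\cU_1\subset\dots\subset\cU_m=\cU|_E$. Put $a_i=-\deg\cU_i/\cU_{i-1}$. If $a_1>\dots>a_m$, then $H^1(T_{Y/X}|_E)=0$.

\emph{The cases $g=4,6,8,9$.} A semistable bundle of slope greater than $1$ on $E$ is globally generated. As $\cU^*|_E$ has slope greater than $2$, it has a line subbundle of degree $1$. For $m=2$ this gives $(a_1,a_2)=(d-1,1)$. For $g=9$, twist the rank $2$ quotient by a line bundle of degree $-2$. The result has positive slopes and degree $d-5\ge3$, so it has a nowhere vanishing section. This gives $(a_1,a_2,a_3)=(d-3,2,1)$.

Choosing $\cU_1,\cU_2,\dots$ in turn presents $Y$ as a tower of projective bundles over $\PP^{n-1}$. For $g=6,8$ the second relative tangent bundle is $\mathcal Hom(\cU_2/\cU_1,\O^n/\cU_2)$, which is ample on $E$. For $g=4,9$ the relative tangent bundles are filtered by line bundles of the positive degrees $2a_i$ and $a_i\pm a_j$ with $i<j$.

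\emph{The case $g=10$.} If $d$ is odd, then $\cU^*|_E$ is stable. If $d$ is even, it is a sum of two distinct line bundles of degree $d/2$. Either way it has a line subbundle of degree $a_2=\lceil d/2\rceil-1$, and $a_2<a_1<2a_2$ since $d\ge8$. The variety $Y=G_2/B$ is the projectivization of a rank $2$ bundle on $Q^5$, via $\cU_1$. Its relative tangent bundle corresponds to the long simple root $2\omega_2-3\omega_1$. On $E$ it has degree $2d-3a_1=2a_2-a_1>0$.

Let $\Gamma\subset Q^5$ be the image of $E$. The preimage in $Y$ of a line maps to a cubic scroll in $X$, which spans at most a $\PP^4$. So $\Gamma$ is not a line. A general plane $\Pi\subset Q^5$ then misses both $\Gamma$ and $\langle\Gamma\rangle^\perp\cap Q^5$, as the latter has dimension at most $2$. Write $Q^5=\{z^2=x_0y_0+x_1y_1+x_2y_2\}$ with $\Pi=\{x=z=0\}$. Choosing $x$, $z$, $y$ in turn presents $Q^5\setminus\Pi$ as a tower with relative tangent bundles $T_{\PP^2}$, $\O_{\PP^2}(1)$ and $T_{\PP^2}(-1)$. These are ample on $E$ because the $x_i$ are linearly independent on $\Gamma$.
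\end{proof}

\begin{proposition}\label{P1}
For $(g,d)$ in the first column of Table \ref{cases}, the space $\cF_g^d$ is unirational.
\end{proposition}

\begin{proof}
Let $E$ vary as in Lemma \ref{moves}. For $g\ge6$ the nearby curves are elliptic normal curves. We choose a $\PP^g$ through the curve, and for $g=6$ also a quadric through it. These choices form Grassmann bundles and include $S$.

For $g\le5$ put $k=7-g$. The class $kH-E$ is primitive and nef, except for $(g,d)=(5,9)$, where it has square $-4$ and no cohomology. Hence $h^1(kH-E)=0$, and $H^0(\O_X(k))\to H^0(\O_E(k))$ is onto. The forms of degree $k$ vanishing on the nearby curves thus form a vector bundle, in which we choose the equations of the surface.
\end{proof}

\section{$K3$ surfaces containing a projected elliptic curve}\label{projected}

\subsection{The case $d=g+2$}

\begin{proposition}\label{P2}
The spaces $\cF_6^8$, $\cF_7^9$ and $\cF_8^{10}$ are unirational.
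\end{proposition}

\begin{proof}
Let $W$ be a vector space of dimension $n=5,5,6$ for $g=6,7,8$. We view $G(2,n)$ as the variety of rank $2$ quotients of $W$. For $g=6,8$ it contains $S$.

For $g=7$ choose a hyperplane through $S$ that is tangent to $\Sigma_7$. There are coordinates $(x_0,p,\psi)\in\CC\oplus\bigwedge^2W^*\oplus W$ in which this hyperplane is $x_0=0$ and
\begin{equation}\label{spinor}
\Sigma_7\cap\{x_0=0\}=\{p\wedge p=0,\ p(\psi,\cdot)=0\}.
\end{equation}
The hyperplane is tangent along $\PP(W)=\{x_0=p=0\}$. By transversality $S$ misses $\PP(W)$, and hence so does $\langle S\rangle$. Thus $p$ embeds $S$ in $G(2,5)$.

In all three cases $\bigwedge^2W\to H^0(S,H)$ is onto, with kernel of dimension $3,2,6$, respectively. By Lemma \ref{basic}, restriction identifies $H^0(S,H)$ with the kernel of a non-zero functional $\phi\in H^0(L)^*=\Ext^1(L,\O_E)$. Let $G_\phi$ be the corresponding extension, and let $V$ be the universal quotient restricted to $E$.

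The bundle $V$ has no trivial quotient. Otherwise $\bigwedge^2W'$ would vanish on $E$, and so on $S$, for a hyperplane $W'\subset W$, and this space is too large. Similarly, if $0\ne s\in W$ vanished on $E$, then $s\wedge W$ would vanish on $S$. For $g=6,7$ this space is too large. For $g=8$ it would put $\langle S\rangle=\PP^8$ in the span $\PP^9$ of a $G(2,5)\subset G(2,6)$, which is absurd. Therefore $W\subset H^0(V)$.

The space $H^0(V)$ has dimension $d$ and carries the skew form $\phi(s\wedge s')$, for which $W$ is isotropic. So the corank of the form is at least $2n-d$, which equals $2,1,2$. By Serre duality, $s$ lies in the kernel exactly if $s\wedge\cdot\colon V\to L$ lifts to $G_\phi$. The kernel is thus $\Hom(V,G_\phi)$. Both bundles are stable on the generic fiber by Lemma \ref{generic}, so $V\cong G_\phi$. The same lemma shows that $\End(V)$ has dimension $2,1,2$. Consequently the corank is exactly $2n-d$, and $W$ is a maximal isotropic subspace of $H^0(G_\phi)$.

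Now consider all triples $(E,L,\phi)$ with $\deg L=d$ and $\phi\neq0$. The corank on $H^0(G_\phi)$ is $\dim\End(G_\phi)\ge1$ and has the parity of $d$. So $2n-d$ is its minimal value and is attained on an open set. Over this set the maximal isotropic subspaces form a Zariski locally trivial bundle of Lagrangian Grassmannians. Hence our quadruple $(E,L,\phi,W)$ lies in a family over a rational variety. Nearby members give curves in $G(2,n)$ spanning a $\PP^g$.

For $g=8$ we recover $S$ as $G(2,6)\cap\langle E\rangle$. For $g=6$ we also choose a quadric through $E$. These quadrics form a vector bundle near our point, as $2H-E$ is nef and big and so $h^1(2H-E)=0$.

For $g=7$ it remains to choose $\psi$. Let $M$ be the kernel of $W\otimes\O_E\to V$. By \eqref{spinor}, $\psi$ is an element of the kernel of
$$
H^0(M\otimes L)\subset W\otimes H^0(L)\xrightarrow{\ 1\otimes\phi\ }W.
$$
We claim that this map is onto. If $y\in W^*$ kills its image, then $y\colon M\otimes L\to L$ lifts to $G_\phi$. By Lemma \ref{generic}, applied to $M^*$, the bundle $M\otimes L$ is semistable of slope $6$, whereas $G_\phi$ is semistable of slope $9/2$. So $y$ vanishes on $M$, that is, $y\in H^0(V^*)=0$. The possible $\psi$ therefore form a vector bundle near our point. They give curves in $\Sigma_7$ spanning a $\PP^7$, and $S=\Sigma_7\cap\langle E\rangle$.
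\end{proof}

\subsection{Three quadrics through an elliptic curve of degree $10$}

\begin{proposition}\label{P3}
The space $\cF_5^{10}$ is unirational.
\end{proposition}

\begin{proof}
We show that $S$ is determined by five points of $\PP^1$ and five double covers $E\to\PP^1$.

The classes $H-E$ and $2H-E$ have squares $-12$ and $-8$. By Lemma \ref{basic} neither they nor their negatives are effective, so $h^1(E-H)=4$ and $h^1(E-2H)=2$. Let $\PP^1=\PP H^1(E-2H)$, and consider the universal extension on $S\times\PP^1$:
\begin{equation}\label{univ}
0\to\O_S(E-H)\boxtimes\O(1)\to\cG\to\O_S(H)\boxtimes\O\to0.
\end{equation}
For $t\in\PP^1$ the space $H^0(\cG_t)$ is the kernel of a map $H^0(H)\to H^1(E-H)$, so it has dimension at least $2$. Since $H$ is indecomposable and the extension does not split, no non-zero section of $\cG_t$ vanishes on a curve. Hence $s\wedge s'\in H^0(\O_S(E))\cong\CC^2$ is non-zero for any two linearly independent sections. This forces $h^0(\cG_t)=2$ for all $t$. We get an exact sequence
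\begin{equation}\label{P}
0\to P\to H^0(H)\otimes\O_{\PP^1}\to\O_{\PP^1}(1)^{\oplus4}\to0,
\end{equation}
where $P$ has rank $2$ and degree $-4$. The fibers of $P$ span $H^0(H)$, because $\Hom(\O(1),\O)=0$.

Let $\epsilon\colon\O_S\boxtimes P\to\cG$ be the evaluation map. Its determinant is a section of $\O_S(E)\boxtimes\O(5)$ that vanishes identically on no $S\times\{t\}$. It thus defines a morphism $\PP^1\to|E|$ of degree $5$. Let $t_1,\dots,t_5$ be the distinct points over our general $E$. The cokernel of $\epsilon_{t_i}$ is a line bundle on $E$ of degree $\chi(\cG_{t_i})-2\chi(\O_S)=-2$. As $\O_E(E)$ is trivial, the kernel $\ell_i\subset P_{t_i}\otimes\O_E$ of $\epsilon_{t_i}|_E$ is a line subbundle of the same degree. It defines a double cover $\gamma_i\colon E\to\PP(P_{t_i})$.

The data $(P,E,t_i,\gamma_i)$ determine $S$. Indeed, on $E\times\PP^1$ the determinant of $\epsilon$ has simple zeros. So $\cG|_{E\times\PP^1}$ is the sheaf of sections of $\O_E\boxtimes P$ with at most simple poles along the curves $E\times\{t_i\}$ and residues in $\ell_i$. By \eqref{univ}, the direct image of its dual on $E$ is $L^{-1}$. This recovers the quotient $L\boxtimes\O$, and with it the map $P\to H^0(L)\otimes\O_{\PP^1}$. By \eqref{P} the images of the fibers span $H^0(S,H)\subset H^0(L)$, which gives $E\subset\PP^5$. As $h^0(2H-E)=0$, the quadrics through $E$ cut out $S$.

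Finally we count parameters. Fix a bundle $P_0$ on $\PP^1$ with the generic splitting type of $P$. The tuples $(E,t_i,\gamma_i)$ for $P_0$ form a unirational variety $B$ of dimension $1+5+5\cdot4-1=25$, where we subtract the translations of $E$. To parametrize it, take five line bundles of degree $2$ on a plane cubic and two sections of each. The pairs $(S,E)$ together with an isomorphism $(\PP^1,P)\cong(\PP^1,P_0)$ up to scalars depend on $19+3+h^0(\mathcal End\,P_0)-1\ge25$ parameters. After ordering the $t_i$, they map to $B$, with finite fibers by the previous paragraph. So they dominate $B$, and the reconstruction gives a dominant map $B\dashrightarrow\cF_5^{10}$.
\end{proof}

\section{$K3$ surfaces of genus $11$ with a reducible hyperplane section}\label{eleven}

\subsection{Pencils with a reducible fiber}
For $0<e<d$ let $N_g^{d,e}\supset\Lambda_g^d$ be the lattice with basis $\{H,E,R\}$ and intersection matrix
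$$
\begin{pmatrix}2g-2&d&e\\ d&0&0\\ e&0&-2\end{pmatrix}.
$$
For $e=2k$, the basis $\{H+kR,E,R\}$ shows that
\begin{equation}\label{split}
N_g^{d,2k}\cong\Lambda_{g+k^2}^d\oplus\langle-2\rangle.
\end{equation}

\begin{lemma}\label{rank3}
Let $(g,d)$ be as in Lemma \ref{basic}, and let $\Pic(S)=N_g^{d,e}$ with $H$ nef. A class of $\Lambda_g^d$ is nef, or ample, on $S$ exactly if it is so on a surface with Picard lattice $\Lambda_g^d$. If $d=g$, then $H-E$ is a smooth rational curve. The pencil $|E|$ has a single reducible fiber, with components $R$ and $E-R$.
\end{lemma}

\begin{proof}
The vector $R-\frac edE$ is orthogonal to $\Lambda_g^d$ and has square $-2$. So a root in $kR+\Lambda_g^d$ with $k\neq0$ projects to a vector of square $2k^2-2\ge0$ in $\Lambda_g^d\otimes\QQ$. This vector is non-zero, because $\frac edE\notin\Lambda_g^d$. The root is therefore not orthogonal to any real class of positive square in $\Lambda_g^d$, which gives the first two assertions. For the third, the roots orthogonal to $E$ are $\pm R+\ZZ E$.
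\end{proof}

\begin{lemma}\label{vanish}
Let $d\in\{10,11\}$, and let $\Lambda=\Lambda_{11}^d$ or $N_{11}^{d,4}$. For very general $S\in\cF^\Lambda$, the bundle $T_S(-H)$ has no cohomology.
\end{lemma}

\begin{proof}
We have $\chi(T_S(-H))=H^2-20=0$ and $h^0(T_S(-H))=0$. By semicontinuity it suffices to find one $N_{11}^{d,4}$-polarized surface with $H$ ample and $h^1(T_S(-H))=0$. We specialize to a surface of the kind used by Mori and Mukai \cite{MM}; see also \cite{Be}.

Adjoin a class $F$ with $F^2=0$ whose products with $R$, $E-R$, $H-E$ are $1,2,3$. Then $H.F=6$, and $\Lambda'=\langle H,F\rangle$ is a primitive hyperbolic sublattice without roots. If $x.H=\beta$ and $x.F=\gamma$, the projection of $x$ to $\Lambda'\otimes\QQ$ has square $(3\beta\gamma-5\gamma^2)/9$. Hence the projections of $R$, $E-R$, $H-E$ to the orthogonal complement have squares
$$
-\tfrac19(25,34,45)\quad\text{for }d=10,\qquad-\tfrac19(25,40,54)\quad\text{for }d=11.
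$$
They sum to zero and are the sides of an acute triangle. So they span a negative definite lattice whose non-zero vectors have square at most $-25/9$. The enlarged lattice thus has signature $(1,3)$ and is the Picard lattice of a $K3$ surface $S$ on which $H$ is nef.

A root or an isotropic class outside $\Lambda'$ projects to a vector of square at least $7/9$, respectively $25/9$, in $\Lambda'\otimes\QQ$. Therefore $H$ and $A=H-F$ are ample and $|F|$ is an elliptic pencil. Moreover $A^2=8$, and $|A.x|>4$ for all non-zero isotropic classes $x$. By \cite{SD}, $|A|$ embeds $S$ as a complete intersection of three quadrics in $\PP^5$. The class $A-F=2A-H$ has square $-4$ and is orthogonal to an ample class of $\Lambda'$, so it has no cohomology. The normal sequence now gives $H^1(T_S(-H))=H^1(T_{\PP^5}|_S(-H))$. By the Euler sequence this space is dual to the cokernel of $H^0(A)\otimes H^0(F)\to H^0(H)$. By the base point free pencil trick, that cokernel lies in $H^1(A-F)=0$.
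\end{proof}

\subsection{Mukai's correspondence at the boundary}
Mukai \cite{Mu96} proved that the map $(S,C)\mapsto C$, from pairs of a polarized $K3$ surface of genus $11$ and a smooth curve $C\in|H|$ to the moduli space $M_{11}$, is birational. Like Hassett--Tschinkel \cite{HT} and Barros \cite{Ba}, we use this map for singular curves.

\begin{proposition}\label{P4}
Let $d\in\{10,11\}$, and let $\Lambda=\Lambda_{11}^d$ or $N_{11}^{d,4}$. Then $\cF^\Lambda$ is unirational.
\end{proposition}

\begin{proof}
For a reduced curve $C\in|H|$, the map from deformations of $(S,C)$ to deformations of $C$ has relative tangent space $H^1(T_S(-H))$ and obstructions in $H^2(T_S(-H))$. Let $P^\circ$ be the coarse moduli space of pairs with $H$ ample, $C$ nodal and $H^1(T_S(-H))=0$. It is irreducible and separated, and $P^\circ\to\overline M_{11}$ is quasi-finite and birational. By Zariski's main theorem this map is an open immersion.

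Let $S\in\cF^\Lambda$ be very general. By Lemmas \ref{basic} and \ref{rank3}, there is a curve $C\in|H|$ whose components are smooth and form a basis of $\Lambda$:
$$
\begin{array}{c|c|c|c}
\Lambda&\text{components}&\text{genera}&\text{intersection numbers}\\ \hline
\Lambda_{11}^{10}&H-E,\ E&1,1&10\\
\Lambda_{11}^{11}&H-E,\ E&0,1&11\\
N_{11}^{10,4}&H-E,\ R,\ E-R&1,0,0&4,6,2\\
N_{11}^{11,4}&H-E,\ R,\ E-R&0,0,0&4,7,2
\end{array}
$$
Deformations of the singularities of a reduced locally planar curve extend to the curve. By translating the smooth branches independently, we can deform $C$ to a nodal curve with the same numerical data. By Lemma \ref{vanish} the surface deforms along with it. Hence the irreducible family of nodal curves with these data meets $P^\circ$. Its general member, with labelled components, lies on a unique $\Lambda$-polarized surface, and $S$ is a limit of such surfaces. So this family dominates $\cF^\Lambda$.

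Except in the second row, the family is dominated by a product of spaces $M_{0,n}$ and $M_{1,10}$. The space $M_{1,10}$ is unirational: take the cubic through nine points, and add its third point on the line through two of them. In the second row, take a Weierstrass cubic $(E,o)$, a divisor $D\in|11o|$ and a function $x\in H^0(\O_D)$, and glue $E$ to $\PP^1$ along $x\colon D\to\mathbb A^1$. These data form a rational variety.
\end{proof}

\section{Anticanonical pencils on Fano threefolds}\label{fano}

\begin{proposition}\label{P5}
The spaces $\cF_6^{10}$ and $\cF_{12}^{11}$ are unirational.
\end{proposition}

\begin{proof}
Let $(g,d,i)=(6,10,2)$ or $(12,11,1)$, and put $N=N_g^{d,2}$. By \eqref{split},
$$
N_6^{10,2}\cong\Lambda_7^{10}\oplus\langle-2\rangle,\qquad N_{12}^{11,2}\cong\Lambda_{13}^{11}\oplus\langle-2\rangle,\qquad N_{11}^{d,4}\cong\Lambda_{15}^d\oplus\langle-2\rangle.
$$
We have $14\equiv3^2\cdot6\pmod{10}$ and $14\equiv5^2\cdot12\pmod{11}$. By Lemma \ref{reduce}(a), $N$ is locally isomorphic to $N_{11}^{d,4}$. So $\cF^N$ is unirational by Proposition \ref{P4}. Let $D\subset\cF_g^d$ be its image, an irreducible divisor. Let $S\in\cF^N$ be very general. By Lemma \ref{rank3}, $H$ is ample, and both $E$ and $E'=iH-E$ define elliptic pencils.

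\emph{The threefold.} Suppose that $H=M+M'$ with $h^0(M),h^0(M')\ge2$. Intersection numbers with $E$ are divisible by $d$. So one summand is supported on fibers of $|E|$, and it contains a whole fiber. For $g=6$ this is impossible, as $H.(H-E)=0$. For $g=12$ it forces $\{M,M'\}=\{E,E'\}$. It follows that $H$ is base point free and that $(S,H)$ is Brill--Noether general. Let $X\supset S$ be the threefold of Remark \ref{canonical}.

We check that $X$ is smooth also for $g=6$. Otherwise some hyperplane through $\PP^6$ is tangent to $G(2,5)$. It has the form $s\wedge s'$, so two independent sections of $\cU^*|_S$ lie in a saturated subsheaf $\O_S(M)$ of rank one. The quotient $\mathcal I_Z(M')$ is globally generated. It is not trivial, since $S$ does not lie in a $\PP^3$. So $H=M+M'$ is a decomposition of the kind just excluded. In both cases $X$ is therefore smooth, with $\Pic(X)=\ZZ H$ and $S\in|{-K_X}|=|iH|$.

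\emph{The pencil.} Choose smooth curves $E$ and $E'$ in the two pencils. As $H^1(\O_X)=0$, the curve $E+E'$ is the base locus of a pencil $\{S_t\}\subset|{-K_X}|$ with $S_0=S$. The classes $H$ and $E$ give a map $\PP^1\dashrightarrow\cF_g^d$. We claim that its image is not contained in $D$.

Otherwise the very general $S_t$ has Picard rank at least $3$, so $\Pic(S_t)=N$ for very general $t$ near $0$. The curve $R$ then deforms to curves $R_t\subset S_t$, which sweep out an irreducible surface $Z\subset X$. For very general $t$, every component of $Z\cap S_t$ other than $E$ and $E'$ is a deformation of $R$. It is thus a conic disjoint from $E$, and it equals $R_t$ by Lemma \ref{rank3}. Hence $Z|_{S_t}=\alpha E+\alpha'E'+\beta R$ with $\beta>0$. This is not a multiple of $H$, contradicting $\Pic(X)=\ZZ H$.

\emph{The parametrization.} An automorphism of $S$ that is trivial on $N$ acts by $\pm1$ on the transcendental lattice, which has odd rank. The sign is $+$ because the discriminant group is not killed by $2$. So the automorphism is trivial, and there is a universal $N$-polarized surface over $k=\CC(\cF^N)$. By Remark \ref{canonical} its embedding in $X$ is defined over $k$. So are the rigid curves $R$ and $E-R$, and hence the line bundles $\O_S(E)$ and $\O_S(E')=\O_S(-K_X-E)$. Choosing $E$ and $E'$ over $k$, we obtain a rational map $\cF^N\times\PP^1\dashrightarrow\cF_g^d$. The closure of its image is irreducible and strictly contains the divisor $D$. So the map is dominant.
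\end{proof}

This completes the proof of Theorem A(i).

\section{Sharpness and the number of unirational divisors}\label{count}

\subsection{Pencils of degree at least $12$}
We use the quasi pull-back of the Borcherds form; see \cite{BKPS} and \cite[Section 8]{GHS13}. Let $T$ be a primitive sublattice of signature $(2,18)$ in $U^{\oplus2}\oplus E_8(-1)^{\oplus3}$ whose orthogonal complement has exactly $2m>0$ roots. Then $\widetilde O^+(T)$ admits a non-zero cusp form of weight $12+m$ and character $\det$. For $m=6$, this form gives a non-zero canonical form on every smooth projective model of $\widetilde O^+(T)\backslash\Omega_T$, by Freitag's criterion (see \cite{GHS07}).

\begin{proof}[Proof of Theorem A(ii)]
Let $v=\omega_1+\omega_4+\omega_7\in E_8$, in Bourbaki's numbering of the fundamental weights. It is primitive and $v^2=92$. (Vectors of this length are used in \cite{GHS07} for $\cF_{47}$.) The roots of $E_8$ orthogonal to $v$ form a system $A_2+3A_1$, which has $12$ elements. The product of $v$ with the highest root is $2+6+3=11$, so $|v.r|\le11$ for all roots $r$ of $E_8$.

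Write $g=47+kd$, and let $\{e,f\}$ be the standard basis of $U$. In $U\oplus E_8(-1)$, the vectors $v+ke-df$ and $e$ span a primitive copy of $\Lambda_g^d(-1)$. Its orthogonal complement projects isometrically onto
$$
\{x\in E_8(-1)\ :\ x.v\equiv0\pmod d\}.
$$
For $d\ge12$ this lattice has exactly $12$ roots. By \eqref{T}, the space $\cF_g^d$ has positive geometric genus. It is birational to $\cD_g^d$ by Lemma \ref{reduce}(c).
\end{proof}

\subsection{Large discriminants}
Let $T$ be an even lattice of signature $(2,18)$ containing $U^{\oplus2}$, with discriminant form $A_T$ and Weil representation $\rho_T$ on $\CC[A_T]$. We need two results of Ma \cite{Ma}.
\begin{enumerate}[(a)]
\item A non-zero $O(A_T)$-invariant cusp form of type $\rho_T$ and weight $l$ lifts to a non-zero cusp form of weight $l+8$ for $O^+(T)$ (Corollary 3.6).
\item For all but finitely many $T$, if $O^+(T)$ has a non-zero cusp form of weight less than $18$, then $O^+(T)\backslash\Omega_T$ is of general type (Theorem 1.5 and Section 1.1).
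\end{enumerate}

\begin{proposition}\label{gt}
There is a constant $\Delta_0$, independent of $g$, such that all irreducible Noether--Lefschetz divisors of discriminant $\Delta>\Delta_0$ in $\cF_g$ are of general type.
\end{proposition}

\begin{proof}
Such a divisor has a dominant, generically finite map to $O^+(T)\backslash\Omega_T$, with $T$ as in \eqref{T}. For $l=4,8$ let $\cE_l$ be the Eisenstein series of type $\rho_T$ and weight $l$ with constant term $\mathbf e_0$. It is $O(A_T)$-invariant. Thus $\cE_8-E_4\,\cE_4$ is an invariant cusp form of weight $8$, where $E_4=1+240q+\cdots$ is the scalar Eisenstein series. By (a) and (b) it suffices to show that it is non-zero for large $\Delta$.

The representation $\rho_T$ is that of the rank $2$ lattice $\Lambda(-1)$. By Shintani's formula \cite[Proposition 1.1]{Br}, a matrix with lower row $(m,n)$, $m\ne0$, acts with entries of absolute value at most $|m|\Delta^{-1/2}$. So the $\mathbf e_0$-component of $\cE_l(i)$ differs from $1$ by at most $\Delta^{-1/2}\sum_{m\neq0,\,n}|m|\,|mi+n|^{-l}$, and this sum converges. As $\Delta\to\infty$, the $\mathbf e_0$-component of our cusp form at $i$ tends to $1-E_4(i)\ne0$.
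\end{proof}

\subsection{Application: counting divisors}

\begin{proof}[Proof of Theorem B]
Put $t=g-1$. The divisors $\cD_g^1,\dots,\cD_g^{11}$ have different discriminants, so $n(g)\ge11$ by Theorem A(i).

For $\Delta=d^2$, the solutions of \eqref{cong} are $b=d+2x$, where $x\in\ZZ/t$ satisfies $x(x+d)=0$. Modulo a power of a prime not dividing $d$, the solutions $0$ and $-d$ are distinct. Allowing for the sign of $b$, we find at least $2^{\omega(t)-\omega(d)-1}$ divisors of discriminant $d^2$. Since $\sum_{d=1}^{11}2^{-\omega(d)}=11/2$, Theorem A(i) gives $n(g)\ge11\cdot2^{\omega(t)-2}$.

Conversely, a unirational divisor has $\Delta\le\Delta_0$ by Proposition \ref{gt}. The number of square roots of $\Delta$ modulo $p^k$ is at most $2$ if $p\nmid2\Delta$, and it is bounded in terms of $\Delta$ otherwise. So \eqref{cong} has $O(2^{\omega(t)})$ solutions with $\Delta\le\Delta_0$.
\end{proof}

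\end{document}
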